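\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dZ}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\qh}{q_{\rm hub}}
\newcommand{\qe}{q_{\rm edge}}

\begin{document}
\title[Short proofs for inhomogeneous long-range FPP]{Short Proofs of the Passage-Time Bounds for Inhomogeneous Long-Range First-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-passage percolation on the complete graph over $\dZ^d$ with edge times $\norm{x-y}^{\alpha}\omega_{xy}/(V_xV_y)$, where the vertex weights $V_x$ have a polynomial upper tail and the edge noises $\omega_{xy}$ have a polynomial lower tail. Chatterjee, Dey and Kim proved upper bounds in all eight regimes of a conjectured phase diagram, and matching lower bounds in its first two phases. We give a short, self-contained proof of these results. The main simplification is to reserve one residue class of the lattice for each scale. The scales then become independent, and the polylogarithmic and edge-dominated power-law bounds both follow from the recursion $p_k\le2p_{k-1}+\pi$ for a failure probability. The other upper bounds come from greedy explorations. The proofs also show that the moment assumption on the edge noise can be dropped.
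\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and Main Results}

\subsection{The model}
Fix $d\ge1$ and $\alpha>0$, and let $\norm\cdot$ be the $\ell_1$ norm on $\dZ^d$. The model of Chatterjee, Dey and Kim~\cite{CDK26} has two independent sources of randomness: i.i.d.\ \emph{vertex weights} $V_x$, $x\in\dZ^d$, and i.i.d.\ \emph{edge noises} $\omega_{xy}=\omega_{yx}$, one for each pair of distinct vertices. Crossing the edge $xy$ takes time
\[
 W_{xy}:=\frac{\norm{x-y}^{\alpha}\,\omega_{xy}}{V_xV_y}.
\]
The passage time of a finite self-avoiding path is the sum of the times of its edges, and $T(x,y)$ is the infimum over all such paths from $x$ to $y$. Erasing loops turns a walk into a path with no more edges and no larger passage time, so upper bounds may be proved with walks.

\subsection{Assumptions}
Let $V$ and $\omega$ have the laws of a weight and a noise, and put $G(v):=\pr(V\ge v)$ and $F(t):=\pr(\omega\le t)$. Throughout, there are $\gamma,\theta>0$ such that the following hold.
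\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=.5ex]
 \item\label{H1} \textbf{Vertex weights.} $0<V<\infty$ a.s., and $G(v)=v^{-\gamma+o(1)}$ as $v\to\infty$.
 \item\label{H2} \textbf{Edge noises.} $0\le\omega<\infty$ a.s., and $F(t)=t^{\theta+o(1)}$ as $t\downarrow0$.
\end{enumerate}
These are the assumptions of~\cite{CDK26}, except that we do not require $\E\omega^\zeta<\infty$ for some $\zeta>0$.

\subsection{The phase diagram and summary of the main results}
Set $\qh:=d/\gamma$ and $\qe:=d/\theta$. For $\alpha<2\qe$, set also
\[
 \Delta:=\frac{\log2}{\log(2\qe/\alpha)}.
\]
Table~\ref{tab} lists the results, with $n=\norm u$. Each range in the table contains the regime of the same name in~\cite{CDK26}. Our bounds are uniform in the direction of $u$, so they apply in particular along the rays $u=\lceil n\mathbf x\rceil$ considered there.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.35}
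\begin{tabular}{@{}lllll@{}}
\toprule
Regime & Range & Result for $T(0,u)$ & Here & In~\cite{CDK26}\\
\midrule
$\rm I_H$ & $\alpha<\qh$ & $0$, approached in two hops & Thm.~\ref{t:IH} & 2.1, 2.2\\
$\rm I_E$ & $\alpha<\qe$ & $0$ & Thm.~\ref{t:IE} & 3.1\\
II, upper & $\alpha<2\qh$ & tight; explosion & Thm.~\ref{t:II} & 2.4, 2.5\\
II, lower & $\alpha>\qh\vee\qe$ & $\Omega_\pr(1)$; $\log\log n$ hops needed & Thm.~\ref{t:low} & 2.6, 2.7\\
III & $\alpha<2\qe$ & at most $(\log n)^{\Delta+\eps}$ & Thm.~\ref{t:III} & 3.3\\
$\rm IV_H$ & $\alpha\ge2\qh$ & at most $n^{\alpha-2\qh+\eps}$ & Thm.~\ref{t:IVH} & 2.9, Rem.~1.1\\
$\rm IV_E$ & $\alpha\ge2\qe$ & at most $n^{\alpha-2\qe+\eps}$ & Thm.~\ref{t:IVE} & 3.5\\
$\rm V_H,V_E$ & any $\alpha$ & at most $Cn$ & Thm.~\ref{t:V} & 3.6\\
\bottomrule
\end{tabular}
\medskip
\caption{The results and their counterparts in~\cite{CDK26}.}\label{tab}
\end{table}

\subsection{Heuristics behind the proofs}
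A ball of radius $R$ contains a vertex of weight about $R^{\qh}$, called a hub. Two such balls are joined by an edge of noise about $R^{-2\qe}$, called a bridge. As in~\cite{CDK26}, we connect distant vertices by a chain of hubs or by a binary hierarchy of bridges.

The hierarchy is the hard part of~\cite{CDK26}. The endpoints of a bridge are random, and choosing them reveals vertex weights in the region where the next bridges must be found. We avoid this dependence by looking for the bridges of level $k$ only among vertices whose first coordinate is $k$ modulo the number of levels. There are at most $O(\log\log n)$ levels, while the smallest scale is at least a power of $\log n$, so the thinning does not affect the exponents. The endpoints of a bridge are now independent of everything used at lower levels, and we may treat them as deterministic.

For hubs, we take any sufficiently heavy vertex that can be reached with bounded noise. This discards a fixed fraction of the candidates, and no large noise ever enters the chain.

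\subsection{Related work}
The theorems are due to Chatterjee, Dey and Kim~\cite{CDK26}, whose proof is the only earlier one we know. No result of that paper is used below. Several of our ingredients are older.

\medskip\noindent\textbf{Long-range percolation.}
The binary hierarchy and the exponent $\Delta$ come from Biskup~\cite{Bis04}. Biskup and Lin~\cite{BL19} express the hierarchy as a recursive inequality, obtaining independence from a spatially restricted distance. Regime $\rm I_E$ is the analogue of the bounded-diameter phase found by Benjamini, Kesten, Peres and Schramm~\cite[Example~6.1]{BKPS04}. We treat it by the neighborhood-growth argument familiar from random graphs~\cite{Bol81}.

\medskip\noindent\textbf{Long-range first-passage percolation.}
Chatterjee and Dey~\cite{CD16} determined the growth regimes for constant vertex weights and exponential noise. Residue classes appear in~\cite{CD26}, following~\cite{DK26}, for a different purpose: they supply edge-disjoint routes that improve moments.

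\medskip\noindent\textbf{Scale-free percolation and related models.}
Greedy paths through increasingly heavy vertices are standard in scale-free percolation~\cite{DHH13,HK17}. Komj\'athy, Lapinskas, Lengler and Schaller~\cite{KLLS23} use one hierarchy for both the polylogarithmic and the polynomial phase of a degree-dependent model, with a bounded number of levels in the latter. We do the same. They control dependence by pseudorandom nets and multi-round exposure. Our residue classes can be viewed as a deterministic form of multi-round exposure, applied to the vertices.

\subsection{Contributions}
\begin{enumerate}[label=\roman*.,leftmargin=2em,itemsep=.5ex]
 \item Proposition~\ref{p:bridge} gives Regimes III and $\rm IV_E$. It needs none of the disjointness geometry, random-center estimates, corridor events or anchors of~\cite[Section~5.2]{CDK26}, and it does not rely on the linear bound.
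 \item Lemma~\ref{l:chain} replaces order statistics, moments of minima and Rosenthal's inequality in the hub regimes. Regime $\rm I_E$ needs no second-moment computation, and the linear bound reduces to the weak law of large numbers.
 \item In~\cite[Section~1.9]{CDK26} the authors ask which upper-tail condition on $\omega$ is needed for their bounds. For the results in Table~\ref{tab}, none is needed.
\end{enumerate}
The two lower bounds and the deduction of explosion from tightness were already short in~\cite{CDK26}. We include essentially the same arguments for completeness.

\subsection{Notation}
We write $B(x,R):=\{z\in\dZ^d:\norm{z-x}\le R\}$ and
\[
 Z_u:=1/V_0+1/V_u\qquad(u\ne0).
\]
The variable $Z_u$ is a.s.\ finite, and its law does not depend on $u$. Positive finite constants $c,C$ may change from line to line. They depend only on the model and on the auxiliary exponents fixed in the argument at hand.

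\subsection{Roadmap}
Sections~\ref{s:hub} and~\ref{s:edge} state the theorems. Section~\ref{s:aux} proves two elementary lemmas, and Section~\ref{s:paths} builds the two kinds of path from them. Sections~\ref{s:I}--\ref{s:V} treat the regimes in turn.

\section{Main Results I: Hub-Dominated Regimes}\label{s:hub}

Let $H_u(t)$ be the least number of edges in a path from $0$ to $u$ of passage time at most $t$, with $H_u(t)=\infty$ if there is no such path.

\begin{thm}[Regime $\rm I_H$]\label{t:IH}
Let $\alpha<\qh$ and $u\ne0$. There are random vertices $y_k$, $k\ge1$, with $2^k\norm u\le\norm{y_k}<2^{k+1}\norm u$ and $W_{0y_k}+W_{y_ku}\to0$ a.s. Almost surely, $T(0,u)=0$, $H_u(0)=\infty$, and $H_u(t)=1$ for $t\ge W_{0u}$. For $0<t<W_{0u}$ we have $H_u(t)=2$, and infinitely many paths attain this value.
\end{thm}

\begin{thm}[Regime II, upper bound]\label{t:II}
Let $\alpha<2\qh$. Then the family $\{T(0,u):u\in\dZ^d\}$ is tight. Moreover, the probability that $\{u:T(0,u)\le t\}$ is infinite tends to $1$ as $t\to\infty$. In particular, this set becomes infinite at an a.s.\ finite time.
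\end{thm}

\begin{thm}[Regime II, lower bounds]\label{t:low}
Let $\alpha>\qh\vee\qe$. There are $s>0$ and $a>1$ with the following properties.
\begin{enumerate}[label=\textup{\roman*.},leftmargin=2em]
 \item $\pr(T(0,u)\le t)\le Ct^s$ for all $u\ne0$ and $t\ge0$.
 \item For each $t>0$ there is an a.s.\ finite random variable $X_t$ such that, for all $u$ with $\norm u\ge2$, every path from $0$ to $u$ of passage time at most $t$ has at least $\log\log\norm u/\log a-X_t$ edges.
\end{enumerate}
\end{thm}

\begin{thm}[Regime $\rm IV_H$]\label{t:IVH}
Let $\beta:=\alpha-2\qh\ge0$ and $\eps>0$. Then
\[
 \pr\big(T(0,u)>\norm u^{\beta+\eps}\big)\to0\qquad\text{as }\norm u\to\infty.
\]
If $\beta>0$ and $G(v)\ge cv^{-\gamma}$ for large $v$, then $\{T(0,u)/\norm u^{\beta}:u\ne0\}$ is tight.
\end{thm}

\section{Main Results II: Edge-Dominated Regimes}\label{s:edge}

\begin{thm}[Regime $\rm I_E$]\label{t:IE}
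Let $\alpha<\qe$. Almost surely, $T(0,u)=0$ for all $u\in\dZ^d$.
\end{thm}

\begin{thm}[Regime III]\label{t:III}
Let $\alpha<2\qe$ and $\eps>0$. Then
\[
 \pr\big(T(0,u)>(\log\norm u)^{\Delta+\eps}\big)\to0\qquad\text{as }\norm u\to\infty.
\]
\end{thm}

\begin{thm}[Regime $\rm IV_E$]\label{t:IVE}
Let $\alpha\ge2\qe$ and $\eps>0$. Then
\[
 \pr\big(T(0,u)>\norm u^{\alpha-2\qe+\eps}\big)\to0\qquad\text{as }\norm u\to\infty.
\]
\end{thm}

\begin{thm}[Regimes $\rm V_E$ and $\rm V_H$]\label{t:V}
For every $\alpha>0$ there is $C<\infty$ such that
\[
 \pr\big(T(0,u)>C\norm u\big)\to0\qquad\text{as }\norm u\to\infty.
\]
\end{thm}

\section{Auxiliary Lemmas}\label{s:aux}

Multiplying $V$ and $\omega$ by constants multiplies all passage times by one constant. This preserves the assumptions and the theorems, so we assume from now on that
\[
 G(1)\ge\tfrac12,\qquad F(1)\ge\tfrac12.
\]
Call a vertex $z$ \emph{good} if $V_z\ge1$. The upper bounds use the tails only through the following consequences of \ref{H1} and \ref{H2}. For each $q$ in the indicated range there are $c>0$ and $\eta\in(0,1]$ such that, for all $R\ge1$,
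\begin{align}
 R^dG(R^{q})&\ge cR^\eta &&(0<q<\qh),\label{e:G}\\
 R^dF(R^{-q})&\ge cR^\eta &&(0<q<\qe).\label{e:F}
\end{align}
We also use the Chernoff bound~\cite[Theorem~2.1]{JLR00}: a binomial variable $X$ with mean at least $\mu$ satisfies
\begin{equation}\label{e:Ch}
 \pr(X\le\mu/2)\le e^{-\mu/8}.
\end{equation}

\begin{lem}[Greedy chain]\label{l:chain}
Let $x,y\in\dZ^d$, possibly equal. Let $A_1,\dots,A_m$ be disjoint finite subsets of $\dZ^d\setminus\{x,y\}$, and let $v_1,\dots,v_m>0$. With probability at least
\[
 1-\sum_{i=1}^m\exp\big(-\tfrac14|A_i|G(v_i)\big)
\]
there are $z_i\in A_i$ with $V_{z_i}\ge v_i$ such that every edge of the walk $x,z_1,\dots,z_m,y$ has noise at most $1$.
\end{lem}

\begin{proof}
Put $z_0=x$. At step $i$, let $z_i$ be the first $z\in A_i$, in a fixed order, with $V_z\ge v_i$ and $\omega_{z_{i-1}z}\le1$. When $i=m$, require also $\omega_{zy}\le1$. Every variable read at step $i$ involves a vertex of $A_i$, and no variable read earlier does. Given the earlier steps, the vertices of $A_i$ therefore qualify independently, each with probability at least $G(v_i)/4$. So step $i$ fails with conditional probability at most $\exp(-|A_i|G(v_i)/4)$.
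\end{proof}

\begin{lem}[One bridge]\label{l:bridge}
Let $A,A'$ be disjoint sets of $N$ vertices each, and let $t>0$. With probability at least $1-2e^{-N/16}-e^{-N^2F(t)/16}$ there are good vertices $x'\in A$ and $y'\in A'$ with $\omega_{x'y'}\le t$.
\end{lem}

\begin{proof}
By~\eqref{e:Ch}, both sets contain at least $N/4$ good vertices, except with probability $2e^{-N/16}$. Given such weights, there are at least $N^2/16$ candidate edges, and each independently has noise at most $t$ with probability $F(t)$.
\end{proof}

\section{Two Path Constructions}\label{s:paths}

\subsection{The greedy hub chain}

\begin{prop}\label{p:hub}
There is $j_0=j_0(d)\ge1$ such that the following holds. Let $j_0\le j\le K$ be integers, let $0<\norm u\le2^K$, and let $1\le v_j\le\dots\le v_K$. With probability at least $1-2\sum_{k=j}^K\exp(-c2^{kd}G(v_k))$,
\begin{equation}\label{e:hub}
 T(0,u)\le2^{j\alpha}Z_u+2\cdot3^\alpha\sum_{k=j}^K\frac{2^{k\alpha}}{v_k^2}.
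\end{equation}
\end{prop}

\begin{proof}
Let $A_k$ consist of the vertices $z\ne u$ with even first coordinate and $2^{k-1}<\norm z\le2^k$. Let $A_k'$ consist of the vertices $z\ne0$ with odd first coordinate and $2^{k-1}<\norm{z-u}\le2^k$. These sets are disjoint, and each has at least $c2^{kd}$ points when $k\ge j_0$. Apply Lemma~\ref{l:chain} from $0$ to $u$ through
\[
 A_j,\dots,A_K,A_K',\dots,A_j',
\]
with threshold $v_k$ on $A_k$ and $A_k'$. The two outer edges have length at most $2^j$, so together they cost at most $2^{j\alpha}Z_u$. Any other edge joins sets whose smaller index is some $k$. Its length is at most $3\cdot2^k$, and both its endpoints have weight at least $v_k$. Each $k$ occurs at most twice.
\end{proof}

In applications, $K$ is the least integer with $K\ge j$ and $2^K\ge\norm u$, so that $2^K\le2^j\norm u$. Fix $0<q<\qh$ and take $v_k=2^{kq}$. By~\eqref{e:G}, for all $u\ne0$ and $j\ge j_0$,
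\begin{equation}\label{e:hubq}
 \pr\Big(T(0,u)>2^{j\alpha}Z_u+C\sum_{k=j}^K2^{k(\alpha-2q)}\Big)\le\delta_j:=2\sum_{k\ge j}\exp(-c2^{k\eta}),
\end{equation}
and $\delta_j\to0$ as $j\to\infty$.

\subsection{Bridges in independent layers}

\begin{prop}\label{p:bridge}
Fix $0<q<\qe$, put $\rho:=2q/\alpha$, and take $\eta$ from~\eqref{e:F}. Let $K\ge0$ be an integer, let $r\ge8d(K+1)$, and suppose that
\[
 0<\norm u\le r^{1+\rho+\dots+\rho^K}.
\]
With probability at least $1-C2^K\exp(-cr^\eta/(K+1))$,
\[
 T(0,u)\le(3r)^\alpha\big(3\cdot2^K+Z_u\big).
\]
The constants $c,C$ do not depend on $K$, $r$ or $u$.
\end{prop}

\begin{proof}
Put $L:=K+1$ and $r_k:=r^{1+\rho+\dots+\rho^k}$. These scales increase, and $r_k=r\,r_{k-1}^{\rho}$. Call an edge $xy$ \emph{cheap} if $\norm{x-y}^\alpha\omega_{xy}\le(3r)^\alpha$.

\medskip\noindent\textbf{Step 1: layers and links.}
For $0\le k\le K$, let $\Lambda_k$ be the set of vertices whose first coordinate is $k$ modulo $L$. A ball of radius $R\ge r$ contains a cube of half-side $\lfloor R/d\rfloor\ge L$, and hence at least
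\begin{equation}\label{e:count}
 (R/2d)^d/L\ge4
\end{equation}
points of each layer. For arbitrary $x,y\in\dZ^d$, define relations $\sim_k$ as follows.
\begin{itemize}[leftmargin=2em]
 \item $x\sim_0y$ if there is a good $z\in\Lambda_0\setminus\{x,y\}$ such that $xz$ and $zy$ are cheap.
 \item For $k\ge1$, $x\sim_ky$ if there are distinct good $x',y'\in\Lambda_k$ such that $x'y'$ is cheap, $x\sim_{k-1}x'$ and $y'\sim_{k-1}y$.
\end{itemize}
Neither condition requires $x$ or $y$ to be good. By induction, if $x\sim_ky$, then $x$ and $y$ are joined by a walk of $3\cdot2^k-1$ cheap edges whose inner vertices are all good. So $0\sim_Ku$ implies the asserted bound on $T(0,u)$.

Let $\cF_k$ be generated by the weights in $\Lambda_0\cup\dots\cup\Lambda_k$ and the noises of all edges with at least one endpoint in this union. Again by induction, $\{x\sim_ky\}\in\cF_k$ for all $x,y$.

\medskip\noindent\textbf{Step 2: the recursion.}
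Define
\[
 p_k:=\sup\{\pr(x\not\sim_ky):\norm{x-y}\le r_k\}.
\]
We show that, with $\pi:=C\exp(-cr^\eta/L)$ for suitable $c,C$,
\begin{equation}\label{e:rec}
 p_0\le\pi,\qquad p_k\le2p_{k-1}+\pi\quad(1\le k\le K).
\end{equation}
This gives $p_K\le2^{K+1}\pi$ and finishes the proof.

Let $\norm{x-y}\le r$. Apply Lemma~\ref{l:chain} with $m=1$, $v_1=1$ and $A_1=(B(x,r)\cap\Lambda_0)\setminus\{x,y\}$. The two edges it provides have length at most $2r$ and noise at most $1$, so they are cheap. By~\eqref{e:count}, $p_0\le\exp(-cr^d/L)\le\pi$.

Now let $k\ge1$ and $\norm{x-y}\le r_k$, and put $R:=r_{k-1}$ and $t:=R^{-2q}$. By~\eqref{e:count} we can fix disjoint sets
\[
 A\subset B(x,R)\cap\Lambda_k,\qquad A'\subset B(y,R)\cap\Lambda_k
\]
of equal size $N\ge cR^d/L$. Applying~\eqref{e:F} at $R^2$ gives $N^2F(t)\ge c(r^\eta/L)^2\ge c(r^\eta/L-1)$. By Lemma~\ref{l:bridge}, except with probability $\pi$ there is a pair of good vertices in $A\times A'$ whose edge has noise at most $t$. Let $(X',Y')$ be the first such pair in a fixed order. Its edge is cheap, because it has length at most $r_k+2R\le3r_k$ and
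\[
 (3r_k)^\alpha t=(3r)^\alpha R^{\rho\alpha-2q}=(3r)^\alpha.
\]
The existence and the value of $(X',Y')$ depend only on weights in $\Lambda_k$ and on edges with both endpoints in $\Lambda_k$. These are independent of $\cF_{k-1}$. Hence
\[
 \pr(x\not\sim_ky)\le\pi+\sum_{(x',y')\in A\times A'}\pr\big((X',Y')=(x',y')\big)\Big[\pr(x\not\sim_{k-1}x')+\pr(y'\not\sim_{k-1}y)\Big].
\]
Both $\norm{x-x'}$ and $\norm{y'-y}$ are at most $r_{k-1}$, so the bracket is at most $2p_{k-1}$. This proves~\eqref{e:rec}.
\end{proof}

\section{\texorpdfstring{Proofs for Regimes $\rm I_E$ and $\rm I_H$}{Proofs for Regimes I-E and I-H}}\label{s:I}

\begin{proof}[Proof of Theorem~\ref{t:IE}]
It suffices to treat one $u\ne0$. Fix $q\in(\alpha,\qe)$, take $\eta$ from~\eqref{e:F}, and put $m:=\lceil d/\eta\rceil$. For large $r\ge\norm u$, choose disjoint sets $A_1,\dots,A_m\subset B(0,r)\setminus\{0,u\}$ with at least $cr^d$ points each. Call an edge \emph{fast} if its noise is at most $r^{-q}$. This has probability $p\ge cr^{\eta-d}$.

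Let $S_0:=\{0\}$, and let $S_i$ be the set of good vertices of $A_i$ that have a fast edge to $S_{i-1}$. The earlier sets are determined by variables that involve no vertex of $A_i$. Given those sets, $|S_i|$ is therefore binomial with mean at least
\[
 \tfrac12|A_i|\big(1-(1-p)^{|S_{i-1}|}\big)\ge\tfrac14|A_i|\min\{1,p|S_{i-1}|\}\ge c\min\{r^d,r^\eta|S_{i-1}|\}.
\]
By~\eqref{e:Ch} and induction on $i\le m$, we have $|S_i|\ge cr^{\min\{d,i\eta\}}$ with probability tending to $1$ as $r\to\infty$. In particular, $|S_m|\ge cr^d$. No edge at $u$ has been read, so $u$ then has a fast edge to $S_m$, except with conditional probability $\exp(-cr^\eta)$. We obtain a path of $m+1$ fast edges in $B(0,r)$ with good inner vertices. Thus
\[
 \pr\big(T(0,u)\le2^\alpha r^{\alpha-q}(m+Z_u)\big)\to1\qquad\text{as }r\to\infty.
\]
Since $\alpha<q$, it follows that $T(0,u)=0$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:IH}]
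Fix $q\in(\alpha,\qh)$ and put $R_k:=2^k\norm u$. Apply Lemma~\ref{l:chain} from $0$ to $u$ with the single set $\{z:R_k\le\norm z<2R_k\}$ and threshold $R_k^q$. Let $y_k$ be the vertex it provides, or a fixed vertex of this set if it fails. By~\eqref{e:G} the failure probability is at most $\exp(-cR_k^\eta)$, which is summable in $k$. By Borel--Cantelli, almost surely for all large $k$,
\[
 W_{0y_k}+W_{y_ku}\le3^\alpha R_k^{\alpha-q}Z_u,
\]
and the right side tends to $0$. Hence $T(0,u)=0$, and for every $t>0$ infinitely many two-edge paths have passage time at most $t$. By \ref{H2} we have $F(0)=0$, so a.s.\ every path from $0$ to $u$ has positive passage time. The only one-edge path has passage time $W_{0u}$. These facts determine $H_u$.
\end{proof}

\section{Proofs for Regime II}

\begin{proof}[Proof of Theorem~\ref{t:II}]
Fix $q\in(\alpha/2,\qh)$. The sum in~\eqref{e:hubq} is then bounded by a convergent series, so
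\[
 \sup_{u\ne0}\pr\big(T(0,u)>2^{j\alpha}Z_u+C\big)\le\delta_j.
\]
Since $\delta_j\to0$ and the law of $Z_u$ is fixed, the family is tight. If $u_1,u_2,\dots$ are distinct vertices, the reverse Fatou lemma gives
\[
 \pr\big(T(0,u_i)\le t\text{ for infinitely many }i\big)\ge\inf_u\pr(T(0,u)\le t).
\]
By tightness, the right side tends to $1$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
Choose $s$ with $d/\alpha<s<\gamma\wedge\theta$, and put $b:=\alpha s-d>0$. Then $\E V^s<\infty$ and $F(t)\le Ct^s$ for all $t\ge0$. Conditioning on the two weights gives
\begin{equation}\label{e:one}
 \pr(W_{xy}\le t)\le Ct^s\norm{x-y}^{-d-b},
\end{equation}
which is summable over $y\ne x$. If $u\ne0$, $t>0$ and $T(0,u)\le t$, then some edge at $0$ has time at most $2t$. A union bound proves (i) for $t>0$, and the case $t=0$ follows by letting $t\downarrow0$.

For (ii), fix $a>\max\{1,d/b\}$. Call an ordered pair $(x,y)$ of distinct vertices a \emph{leap} if $\norm y>\norm x^a$ and $W_{xy}\le t$. When $\norm x$ is large, the first condition forces $\norm{x-y}>\norm x^a/2$. By~\eqref{e:one}, the expected number of leaps is therefore at most
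\[
 Ct^s\sum_{x\in\dZ^d}(1+\norm x)^{-ab}<\infty.
\]
So there is an a.s.\ finite $R\ge2$ with $\norm y\le R$ for every leap $(x,y)$. A path $0=x_0,x_1,\dots,x_m=u$ of passage time at most $t$ satisfies $\norm{x_{i+1}}\le\max\{R,\norm{x_i}^a\}$ for each $i$. Hence $\norm u\le R^{a^m}$, which is (ii) with $X_t=\log\log R/\log a$.
\end{proof}

\section{\texorpdfstring{Proofs for Regimes III and $\rm IV_E$}{Proofs for Regimes III and IV-E}}

Write $n:=\norm u$. The two regimes are the cases $\rho>1$ and $\rho<1$ of Proposition~\ref{p:bridge}.

\begin{proof}[Proof of Theorem~\ref{t:III}]
Choose $q<\qe$ so close to $\qe$ that $\rho>1$ and $D:=\log2/\log\rho<\Delta+\eps/2$. Take
\[
 r:=(\log n)^{\eps/(2\alpha)},\qquad K:=\lceil\log\log n/\log\rho\rceil.
\]
For large $n$ we have $r\ge8d(K+1)$ and $r^{\rho^K}\ge e^{\log n}=n$, so Proposition~\ref{p:bridge} applies. Since $2^K\le2(\log n)^D$ and $r^\eta/(K+1)$ exceeds a positive power of $\log n$, the failure probability tends to $0$. Otherwise
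\[
 T(0,u)\le3^\alpha(\log n)^{\eps/2}\big(6(\log n)^D+Z_u\big),
\]
and the right side is $o_\pr((\log n)^{\Delta+\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:IVE}]
Put $\kappa:=\alpha-2\qe+\eps$, and choose $0<q<\qe$ with $\alpha-2q<\kappa$. Then $\rho<1$, and $\sigma_K:=1+\rho+\dots+\rho^K$ satisfies $\alpha/\sigma_K\to\alpha(1-\rho)=\alpha-2q$ as $K\to\infty$. Fix $K$ with $\alpha/\sigma_K<\kappa$, and take $r:=n^{1/\sigma_K}$. By Proposition~\ref{p:bridge}, with probability tending to $1$,
\[
 T(0,u)\le3^\alpha n^{\alpha/\sigma_K}\big(3\cdot2^K+Z_u\big),
\]
and the right side is $o_\pr(n^\kappa)$.
\end{proof}

\section{\texorpdfstring{Proofs for Regime $\rm IV_H$}{Proofs for Regime IV-H}}

\begin{proof}[Proof of Theorem~\ref{t:IVH}]
Choose $0<q<\qh$ with $\alpha-2q<\beta+\eps$. Since $\alpha-2q>0$, the sum in~\eqref{e:hubq} is at most $C(2^j\norm u)^{\alpha-2q}$. For fixed $j$, it follows that
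\[
 \limsup_{\norm u\to\infty}\pr\big(T(0,u)>\norm u^{\beta+\eps}\big)\le\delta_j.
\]
Letting $j\to\infty$ proves the first claim.

For the second claim, decrease $c$ so that $G(v)\ge cv^{-\gamma}$ for all $v\ge1$. Apply Proposition~\ref{p:hub} with the nondecreasing thresholds
\[
 v_k:=\max\Big\{1,\Big(\frac{2^{kd}}{j(K+1-k)}\Big)^{1/\gamma}\Big\},\qquad j\le k\le K.
\]
Then $2^{kd}G(v_k)\ge c\min\{2^{kd},j(K+1-k)\}$. The failure probability is thus at most
\[
 2\sum_{k\ge j}\exp(-c2^{kd})+2\sum_{i\ge1}e^{-cji},
\]
which does not depend on $u$ and tends to $0$ as $j\to\infty$. Since $\beta>0$, the sum in~\eqref{e:hub} is at most
\[
 \sum_{k=j}^K2^{k\beta}\big(j(K+1-k)\big)^{2/\gamma}\le Cj^{2/\gamma}2^{K\beta}\le Cj^{2/\gamma}2^{j\beta}\norm u^\beta.
\]
Tightness follows.
\end{proof}

\section{\texorpdfstring{Proofs for Regimes $\rm V_E$ and $\rm V_H$}{Proofs for Regimes V-E and V-H}}\label{s:V}

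\begin{proof}[Proof of Theorem~\ref{t:V}]
Let $n:=\norm u\ge1$, and fix an infinite self-avoiding nearest-neighbor path $\xi_0=0,\xi_1,\xi_2,\dots$ with $\xi_n=u$. Accept $\xi_0$, and scan the other vertices in order. Accept $\xi_i$ if it is good and its edge to the most recently accepted vertex has noise at most $1$. Each decision reads two new variables, so the decisions are i.i.d.\ with success probability $G(1)F(1)\ge1/4$. The gaps $g_1,g_2,\dots$ between accepted indices are therefore i.i.d.\ geometric.

Let $n+J$ be the first accepted index that is at least $n$. Then $J$ has the law of $g_1-1$. Follow the accepted vertices from $0$ to $\xi_{n+J}$, which takes at most $n$ steps. If $J>0$, jump back to $u$ and let $\omega'$ be the noise of this last edge. If $J=0$, put $\omega':=0$. Every edge read up to index $n+J$ has an endpoint of index less than $n$. So on $\{J>0\}$ the last edge is unread, and $\omega'$ has the law of $\omega$ conditionally on the scan up to that index. The walk gives
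\[
 T(0,u)\le\sum_{i=1}^ng_i^\alpha+\frac{g_1^\alpha}{V_0}+\frac{J^\alpha\omega'}{V_u}.
\]
The last two terms are tight uniformly in $u$, being products of tight variables. The weak law of large numbers now proves the theorem with $C=\E g_1^\alpha+1$.
\end{proof}

\section{Discussion and Open Problems}

\subsection{Lower bounds}
Matching lower bounds in Regimes III--V are conjectured in~\cite{CDK26} and deferred there to a companion manuscript. We do not address them.

\subsection{Sharp asymptotics}
The second part of Theorem~\ref{t:IVH} removes the exponent loss under an exact lower bound on the vertex tail. It is natural to ask for the same in Theorems~\ref{t:III} and~\ref{t:IVE} when $F(t)\ge ct^\theta$ near $0$. Biskup and Lin~\cite{BL19} proved the analogue of the first of these for long-range percolation. Proposition~\ref{p:bridge} does not give either refinement as it stands, because it needs $q<\qe$ and a growing bottom scale $r$.

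\end{document}
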